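\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sP}{\mathsf P}
\newcommand{\sm}{\mathsf m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\op}[1]{\operatorname{#1}}

\begin{document}

\title[Regularity of $C^1$ junctions]{Regularity of $C^1$ junctions of minimal submanifolds and mean curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $n$-dimensional submanifolds of any codimension which meet along a common boundary $\Gamma$ with balanced conormals and are not all tangent to one plane. We show that if they move by mean curvature and are $C^1$ up to $\Gamma$, continuously in time, then they are smooth up to $\Gamma$. This was known under a parabolic $C^{2+\mu}$ hypothesis. It follows that the Brakke flows in the triple junction theorem of Stuvard and Tonegawa are smooth up to the junction.

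For three or more minimal submanifolds we also determine when the non-tangency hypothesis is needed. It can be dropped if $n\le 2$. In every dimension $n\ge3$ it cannot, and $\Gamma$ may be exactly $C^{1,\mu}$ for any rational $\mu\in(0,1)$.
\end{abstract}

\maketitle

\section{Introduction}

We study \emph{junctions} in an $(n+l)$-dimensional Riemannian manifold $N$. These are finite collections of $n$-dimensional submanifolds-with-boundary $M_k$, called sheets, which share a boundary $\Gamma$ and whose unit conormals, counted with multiplicity, sum to zero along $\Gamma$. We assume only that the sheets are $C^1$ up to $\Gamma$. A point $Z\in\Gamma$ is \emph{tangential} if all the planes $T_ZM_k$ coincide. Our result for minimal sheets is the following.

\medskip\noindent\textbf{Theorem A.} \textit{Consider a $C^1$ junction of minimal submanifolds with at least three distinct sheets at $Z\in\Gamma$. Suppose that $Z$ is not tangential, or that $n\le2$, or that the sheets are hypersurfaces with disjoint interiors. Then near $Z$ the boundary $\Gamma$ is smooth and the sheets are smooth up to $\Gamma$. They are real-analytic if $N$ is.}

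\medskip
For moving sheets no modulus of continuity is needed, either in space or in time.

\medskip\noindent\textbf{Theorem B.} \textit{Consider a family of $C^1$ junctions, continuous in time in the $C^1$ topology, whose sheets move by mean curvature in their interiors. Near every non-tangential point the flow is smooth up to the junction. If $N$ is real-analytic, it is second Gevrey there with real-analytic time-slices.}

\medskip
The hypotheses which remain cannot be removed.

\medskip\noindent\textbf{Theorem C.} \textit{For every $n\ge3$ and every rational $\mu\in(0,1)$ there is a junction of four distinct minimal hypersurfaces in $\R^{n+1}$ for which $\Gamma$ is $C^{1,\mu}$ but not $C^{1,\mu'}$ for any $\mu'>\mu$. Theorem B fails at tangential points for every $n\ge1$. Theorem A fails for Lipschitz sheets, even with no tangential points.}

\medskip
Kinderlehrer, Nirenberg, and Spruck~\cite{KNS} proved analyticity for three $C^{1,\mu}$ minimal hypersurfaces; see also~\cite{MY} for three minimal surfaces. Krummel~\cite{K1} treated any number of hypersurfaces at non-tangential points. He also showed, using~\cite{Wi}, that $C^1$ suffices in that case~\cite[Remark 2]{K1}. The closest work to ours is Krummel's later paper~\cite{K2}. It proves Theorem A in all codimensions for $C^{1,\mu}$ sheets at non-tangential points, and Theorem B for flows that are parabolic $C^{2+\mu}$ up to the junction. The case of parabolic $C^{1+\mu}$ flows is left open in~\cite[Remark 3.6]{K2}, apart from a suggestion of Tonegawa for $n=1$.

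This gap matters because parabolic $C^{1+\mu}$ is the regularity that blow-up methods produce near a triple junction of a Brakke flow. Such theorems are due to Tonegawa and Wickramasekera~\cite{TW} for planar networks, and to Stuvard and Tonegawa~\cite{ST} in general dimension and codimension. Schulze and White~\cite{SW} obtained smoothness for flows constructed by elliptic regularization. Theorem B gives smoothness however the flow was constructed; see Corollary~\ref{cor}.

To prove Theorem B we use a symmetric variant of the hodograph transformation of~\cite{KNS}, under which the linearized problem splits into Dirichlet and Neumann problems for the heat equation. For a $C^1$ flow the nonlinear errors are only $o(1/\op{dist}(\cdot,\Gamma))$ and need not be integrable, so it is not clear that the balancing condition survives a blow-up. We show that it does by a square function estimate. The integrations by parts in that estimate come from work on linear equations with Carleson measure conditions~\cite{DPR,DH,DHM}.

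At a tangential point the hodograph transformation does not exist. There we first run a blow-up argument in the spirit of~\cite{Si,Wi} which is uniform as the angles between the sheets close up. For $n=2$ we then use conformal welding to show that the sheets have finite order of contact, and finish with a fixed point argument. Analyticity comes from the parameter trick of~\cite{An,EPS}.

\medskip\noindent\textbf{Organization of paper.} Section~\ref{s:prelim} contains definitions, and Section~\ref{s:results} contains the precise statements. Theorems B, A, and C are proved in Sections~\ref{s:mcf}, \ref{s:min}, and~\ref{s:ex} respectively.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Points of $\R^n$ are written $x=(y,s)$ with $y\in\R^{n-1}$, and $D$ is the spatial gradient. Let $Q_r=B_r\times(-r^2,r^2)$ and $Q_r(p)=p+Q_r$. A superscript $+$ on a ball or cylinder denotes its intersection with $\{s>0\}$. We write $S$ for the flat part $\{s=0\}$ of the boundary, and $S_r=Q_r\cap S$.

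We use the usual absorption lemma: if $\Sigma\geq 0$ is bounded on $[\rho_0,\rho_1]$ and $\Sigma(\rho)\le\frac12\Sigma(\rho')+A(\rho'-\rho)^{-\gamma}$ whenever $\rho<\rho'$, then $\Sigma(\rho)\le C_\gamma A(\rho_1-\rho)^{-\gamma}$.

\subsection{Junctions}
A \emph{$C^1$ junction} in an open subset of $N$ consists of positive integers $\theta_1,\dots,\theta_q$ and properly embedded $n$-dimensional $C^1$ submanifolds-with-boundary $M_1,\dots,M_q$ with common boundary $\Gamma$, whose outward unit conormals satisfy
\begin{equation}\label{balance}
\sum_k\theta_k\eta_k=0\quad\text{on }\Gamma.
\end{equation}
As in~\cite{K1,K2}, the sheets may intersect away from $\Gamma$.

Given $Z\in\Gamma$, take coordinates $(y,z)\in\R^{n-1}\times\R^{l+1}$ centered at $Z$ and orthonormal there, with $T_Z\Gamma=\R^{n-1}\times\{0\}$. Put $\omega_k=-\eta_k(Z)\in\R^{l+1}$. Near $Z$,
\begin{equation}\label{graphs}
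\Gamma=\{(y,h(y))\},\qquad M_k=\{(y,\sigma\omega_k+u_k(y,\sigma)):\sigma\ge\omega_k\cdot h(y)\},
\end{equation}
where $u_k\perp\omega_k$, and $h,Dh,u_k,Du_k$ vanish at the origin.

Let $P_k$ be the orthogonal projection of $\R^{l+1}$ onto $\omega_k^\perp$. Tuples indexed by $k$ carry the inner product $\langle\xi,\xi'\rangle=\sum\theta_k\xi_k\cdot\xi_k'$. Define
\[
E=\bigoplus_k\omega_k^\perp,\qquad \sP:\R^{l+1}\to E,\quad \sP z=(P_kz)_k .
\]
Then $\sP^*\xi=\sum\theta_k\xi_k$, and the boundary values of $(u_k)_k$ are $\sP h$. The map $\sP$ is injective if and only if $Z$ is not tangential.

\begin{definition}
A $C^1$ junction is \emph{stationary} if the interior of each sheet is a smooth minimal submanifold.

A \emph{$C^1$ junction flow} is a family of $C^1$ junctions $(M_{k,t},\Gamma_t)$ with fixed multiplicities, for $t$ in an open interval, with two properties. First, the interior of each $M_{k,t}$ is a smooth mean curvature flow. Second, near each $(Z,t_0)$ with $Z\in\Gamma_{t_0}$ the family has the form~\eqref{graphs} for functions $h(y,t)$ and $u_k(y,\sigma,t)$ such that $h,Dh,u_k,Du_k$ are jointly continuous in space and time.
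\end{definition}

\subsection{First variation}
In~\eqref{graphs}, $|z-h(y)|$ restricts to a $C^1$ defining function for $\Gamma$ on each sheet. Let $\chi_\kappa=\max\{1-|z-h(y)|/\kappa,0\}$. If $\phi_k$ is a compactly supported $C^1$ vector field along $M_k$, the coarea formula gives
\begin{equation}\label{coarea}
\lim_{\kappa\downarrow0}\int_{M_k}\op{div}_{M_k}(\chi_\kappa\phi_k)=\int_\Gamma\phi_k\cdot\eta_k .
\end{equation}
Hence a stationary $C^1$ junction satisfies
\begin{equation}\label{firstvar}
\sum_k\theta_k\int_{M_k}\op{div}_{M_k}\phi_k=0\quad\text{whenever }\phi_1=\dots=\phi_q\text{ on }\Gamma.
\end{equation}
Conversely, \eqref{coarea} shows that~\eqref{balance} holds whenever the varifold $\sum\theta_k|M_k|$ has locally integrable generalized mean curvature.

\section{Statement of main results and applications}\label{s:results}

\subsection{Main results}
The precise forms of Theorems A and B are as follows.

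\begin{theorem}\label{thmA}
Let $N$ be smooth (real-analytic), let $(M_k,\Gamma)$ be a stationary $C^1$ junction, and let $Z\in\Gamma$. Suppose that at least three of the germs of the $M_k$ at $Z$ are distinct, and that one of the following holds:
\begin{enumerate}
\item[(i)] $Z$ is not tangential;
\item[(ii)] $n\le2$;
\item[(iii)] $l=1$ and the interiors of the $M_k$ are pairwise disjoint.
\end{enumerate}
Then near $Z$, $\Gamma$ is a smooth (real-analytic) submanifold and each $M_k$ is a smooth (real-analytic) submanifold-with-boundary.
\end{theorem}

Three distinct germs are needed, since a plane can be cut in two along any $C^1$ hypersurface.

\begin{theorem}\label{thmB}
Let $N$ be smooth (real-analytic), let $(M_{k,t},\Gamma_t)$ be a $C^1$ junction flow, and let $Z\in\Gamma_{t_0}$ be non-tangential. Then near $(Z,t_0)$ the families $\Gamma_t$ and $M_{k,t}$ are smooth (second Gevrey) up to the boundary, and their time-slices are smooth (real-analytic).
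\end{theorem}

We will use~\cite[Theorems 3.1 and 3.3]{K2}. These assert Theorem~\ref{thmA}(i) for $C^{1,\mu}$ sheets, and Theorem~\ref{thmB} for sheets that are parabolic $C^{2+\mu}$ up to $\Gamma_t$.

By Theorem C, the H\"older exponent of $T\Gamma$ need not improve at tangential points when $n\ge3$. That of the tangent planes of the sheets always does.

\begin{theorem}\label{thmH}
For every stationary $C^1$ junction and every $\alpha\in(0,1)$, the functions in~\eqref{graphs} locally satisfy $|D^2u_k|\le C_\alpha d^{\alpha-1}$, where $d$ is the distance to $\{\sigma=\omega_k\cdot h(y)\}$. In particular $Du_k$ is $C^{0,\alpha}$ up to the boundary.
\end{theorem}

\subsection{Application to Brakke flows}
Suppose that $V_t=\sum\theta_k|M_{k,t}|$ is a Brakke flow whose sheets have a common boundary, have disjoint interiors, and vary continuously in $C^1$. Then it is a $C^1$ junction flow. Indeed, the interiors are smooth by Brakke's regularity theorem~\cite{To}. Also~\eqref{balance} holds for a.e.\ $t$ by~\eqref{coarea}, and so for all $t$ by continuity. In particular we obtain the following.

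\begin{corollary}\label{cor}
Let $\{V_t\}_{t\in(-1,0]}$ be a Brakke flow without forcing in a Euclidean ball which satisfies the hypotheses of~\cite[Theorem 1.1]{ST}. That is, it satisfies their slicing condition (A6), and a tangent flow at the origin is a static multiplicity one triple junction. Then for some $r>0$, in $B_r\times(-r^2,0)$, the three sheets and their common boundary are smooth and second Gevrey up to the junction, with real-analytic time-slices.
\end{corollary}

\begin{proof}
By~\cite[Theorem 1.1]{ST}, the flow consists there of three sheets meeting at $120^\circ$, which are smooth mean curvature flows in the interior and are parabolic $C^{1+\mu}$ up to the junction. Apply Theorem~\ref{thmB}.
\end{proof}

Condition (A6) is automatic for multi-phase flows and for flows of currents mod $3$; see~\cite[Corollary 1.2]{ST}.

\section{Regularity for mean curvature flow}\label{s:mcf}

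\subsection{A symmetric hodograph transformation}
Assume the hypotheses of Theorem~\ref{thmB} with $t_0=0$. Let $R=(\sP^*\sP)^{-1}\sP^*$, so that $\Pi=\sP R$ is the orthogonal projection of $E$ onto the range of $\sP$. Define $U(y,s,t)\in E$ implicitly by
\begin{equation}\label{hodo}
U_k=u_k(y,\,s+\omega_k\cdot RU,\,t),\qquad k=1,\dots,q.
\end{equation}
To solve this, extend $u_k$ in $\sigma$ by odd reflection about its boundary value. This keeps $u_k$ and $Du_k$ continuous. As $Du_k(0)=0$, the implicit function theorem gives a unique small solution, with $U$ and $DU$ continuous and zero at the origin.

For $s=0$ the solution is $U=\sP h$. Moreover $s+\omega_k\cdot RU$ increases with $s$. Thus $U$ is smooth for $s>0$, and
\[
F_k(y,s,t)=\bigl(y,\ (s+\omega_k\cdot RU)\,\omega_k+U_k\bigr),\qquad s\ge0,
\]
parametrizes $M_{k,t}$.

Write $J=(x,U,DU)$. Let $g_k$ be the metric induced by $F_k$, which is a smooth function of $J$, and let $L_k=D_t-g_k^{ij}D_{ij}$. Mean curvature flow says that $L_kF_k$ is tangent to the sheet, up to a term involving the Christoffel symbols of $N$ which is a smooth function of $J$. Projecting onto $\omega_k^\perp$ along the tangent plane gives
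\[
L_kU_k-\frac{\omega_k\cdot RL_kU}{1+\omega_k\cdot RU_s}\,D_sU_k=b_k(J).
\]
At $J=0$ the principal part of this system is $U_t-\Delta U$. After multiplying by the inverse of the coefficient matrix of $-U_{ss}$, it takes the form
\begin{equation}\label{sys}
U_t-\Delta U=c^0(J)U_t+\sum_{i<n}\sum_{j\le n}c^{ij}(J)D_{ij}U+b(J),\qquad c^0(0)=c^{ij}(0)=0.
\end{equation}

The $z$-component of $-\eta_k$ is a smooth function of $J$ of the form $\omega_k+D_sU_k+O(|x|+|U|+|DU|^2)$. So~\eqref{balance} says that $\sP^*U_s$ equals a smooth function of $J$ of size $O(|x|+|U|+|DU|^2)$. Hence
\begin{equation}\label{bc}
(I-\Pi)U=0,\quad \Pi U_s=G(J)\quad\text{on }S,\qquad G(J)=O(|x|+|U|+|DU|^2),
\end{equation}
where $G$ takes values in $\Pi E$.

\subsection{General parabolic systems}
From now on we use only~\eqref{sys} and~\eqref{bc}.

\begin{theorem}\label{thmP}
Let $\Pi$ be an orthogonal projection of a Euclidean space $E$, and let $c^0,c^{ij},b,G$ be smooth. Let $U\in C^\infty(Q_{r}^+;E)$ satisfy~\eqref{sys} and~\eqref{bc}, where $U$ and $DU$ are continuous up to $S_r$ and vanish at the origin. Then $U$ is parabolic $C^{2+\mu}$ up to $S$ near the origin, for some $\mu\in(0,1)$.
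\end{theorem}

We work in a neighborhood of the origin in which $|J|\le\eps$, where $\eps$ is as small as we like. Constants $C$ do not depend on $\eps$. We fix an orthonormal basis of $E$ adapted to $\Pi$. Components in $\Pi E$ are called Neumann components, and the others Dirichlet components.

\begin{lemma}\label{interior}
If $Q_{2\rho}(p)$ lies in this neighborhood and in $\{s>0\}$, then for every constant matrix $A$ we have at $p$
\begin{align}
\rho|D^2U|+\rho|U_t|+\rho^2|DU_t|&\le C\Bigl(\fint_{Q_\rho(p)}|DU-A|^2\Bigr)^{1/2}+C\rho,\label{int1}\\
\rho|DU_t|&\le C\Bigl(\fint_{Q_\rho(p)}|D^2U|^2\Bigr)^{1/2}+C.\label{int2}
\end{align}
\end{lemma}

\begin{proof}
Rescale to $\rho=1$, which multiplies $b$ by $\rho$. The function $w=DU$ solves $w_t-\Delta w=Df$ with $|f|\le C\eps|Dw|+C\rho$. The interior $L^{n+3}$ estimate for the heat equation and absorption bound $D^2U$ and $U_t$ in $L^{n+3}$. So $J$ is H\"older continuous, and Schauder estimates bound all derivatives of $J$ on $Q_1$.

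Solving~\eqref{sys} for $U_t$ and differentiating, we can now regard $w-A$ as a solution of a linear divergence form parabolic system with controlled smooth coefficients and data $O(\rho)$. This gives~\eqref{int1}. Since $w_t=DU_t$ and $|U_t|\le C|Dw|+C\rho$, the parabolic Poincar\'e inequality then gives~\eqref{int2}.
\end{proof}

In particular $|U_t|\le C\eps/s$. Comparing values at height $s+|t-t'|^{1/2}$, we get
\begin{equation}\label{timeosc}
|U(x,t)-U(x,t')|\le C\eps|t-t'|^{1/2}.
\end{equation}

Let $p_0=(x_0,t_0)\in S$. Call $\ell(x)=a+A(x-x_0)$ \emph{admissible} if $(I-\Pi)\ell=0$ on $S$ and $\Pi Ae_n=G(x_0,U(p_0),A)$, with $A$ in a fixed small closed ball. Put
\[
V(x,t)=r^{-1}(U-\ell)(x_0+rx,t_0+r^2t),\qquad e(p_0,r)^2=\min_\ell\int_{Q_1^+}\bigl(|V|^2+|DV|^2\bigr),
\]
where the minimum is over admissible $\ell$. Let $V$ correspond to a minimizer. The spatial Taylor polynomial of $U$ at $p_0$ is admissible, so~\eqref{timeosc} gives $e\le C\eps$ and then $|A|+|V|+|DV|\le C\eps$.

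Regard the coefficients $c=(c^0,c^{ij})$ as functions of the rescaled variables, and set
\[
\sm=|D^2V|+|V_t|+s|DV_t|+r.
\]
Then
\begin{gather}
f:=V_t-\Delta V=c^0V_t+\sum_{i<n}\sum_j c^{ij}D_{ij}V+rb,\quad |c|\le C\eps,\quad |Dc|+s|c_t|\le C\sm,\label{Veq}\\
(I-\Pi)V=0,\qquad|\Pi V_s|\le C\eps|DV|+Cr\qquad\text{on }S_1.\label{Vbc}
\end{gather}

\subsection{The square function estimate}

\begin{lemma}\label{dirichlet}
Let $v$ have compact support in $\{s\ge0\}$ and be smooth for $s>0$. Suppose $v$ and $Dv$ are continuous, $v=0$ on $S$, and $\int s(|D^2v|^2+v_t^2)<\infty$. Then
\[
\int s(|D^2v|^2+v_t^2)\le C\int s(v_t-\Delta v)^2 .
\]
\end{lemma}

\begin{proof}
Let $f=v_t-\Delta v$ and take the Fourier transform in $(y,t)$. Then $-\hat v''+\lambda^2\hat v=\hat f$ and $\hat v(0)=0$, where $\lambda^2=|\xi|^2+i\tau$ and $\op{Re}\lambda\ge|\lambda|/\sqrt2$. Therefore $\hat v(s)=\int_0^\infty K(s,s')\hat f(s')\,ds'$ with
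\[
K=\lambda^{-1}e^{-\lambda\max\{s,s'\}}\sinh(\lambda\min\{s,s'\}).
\]
Using $(s/s')\min\{|\lambda|s',1\}^2\le1+|\lambda||s-s'|$ when $s>s'$, we find
\[
(s/s')^{1/2}\bigl(|\lambda|^2|K|+|\lambda||D_sK|\bigr)\le C|\lambda|e^{-|\lambda||s-s'|/2}.
\]
By Young's inequality, $\hat f$ controls $\lambda^2\hat v$ and $\lambda\hat v'$ in $L^2(s\,ds)$, and hence also $\hat v''$. Now apply Plancherel's theorem.
\end{proof}

\begin{lemma}\label{square}
Let $\eps$ be small and $\bar e=e(p_0,r)+r$. Then
\begin{equation}\label{sq}
\int_{Q_{1/2}^+}s\,\sm^2+\int_{S_{1/2}}|DV|^2\le C\bar e^2 .
\end{equation}
Moreover, for each Neumann component $v$ of $V$ and each $\phi\in C_c^\infty(Q_{1/2})$,
\begin{equation}\label{weakN}
\Bigl|\int_{Q_{1/2}^+}(Dv\cdot D\phi-v\phi_t)\Bigr|\le C_\phi(\eps\bar e+\bar e^2+r).
\end{equation}
\end{lemma}

\begin{proof}
In Steps 1 and 2 we replace $V$ by $V(y,s+\kappa,t)$, with $0<\kappa<1/8$, and translate the coefficients likewise. This function is smooth on the closure of $Q_{3/4}^+$ and satisfies~\eqref{Veq}, though not~\eqref{Vbc}. All constants are independent of $\kappa$.

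\emph{Step 1: the structure of $f$.} Let $\varphi$ be smooth with compact support in $Q_{3/4}^+\cup S_{3/4}$, and let $i<n$. Inserting $1=D_ss$ and integrating by parts gives
\begin{align*}
\int\varphi\,D_{ij}V&=\int s\,(D_i\varphi\,D_jV_s-\varphi_s\,D_{ij}V),\\
\int\varphi\,V_t&=-\int s\,\varphi_sV_t+\frac12\int s^2(\varphi_sV_{st}-\varphi_tV_{ss}).
\end{align*}
For the second formula we also inserted $s=D_s(s^2/2)$ in $\int s\varphi V_{st}$. Taking $\varphi=\phi c^{ij}$ and $\varphi=\phi c^0$, we obtain from~\eqref{Veq}
\begin{equation}\label{null}
\Bigl|\int f\phi\Bigr|\le C\int s\,\sm\,\bigl(\eps|D\phi|+\eps s|\phi_t|+\sm|\phi|\bigr)+Cr\int|\phi|.
\end{equation}

\emph{Step 2: two identities.} Let $\Sigma(\rho)=\int_{Q_\rho^+}s(|D^2V|^2+|V_t|^2)$ and $\frac12\le\rho<\rho'\le\frac34$. Where $s<\rho'-\rho$, use~\eqref{int2} on cylinders of radius $s/4$ together with Fubini's theorem. Elsewhere use~\eqref{int1}. This gives
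\begin{equation}\label{mSigma}
\int_{Q_\rho^+}s\,\sm^2\le C\Sigma(\rho')+C(\rho'-\rho)^{-C}\bar e^2 .
\end{equation}
Let $\zeta$ be a standard cutoff equal to $1$ on $Q_\rho$ and supported in $Q_{(\rho+\rho')/2}$. Write $\mathcal E$ for any quantity bounded in absolute value by
\[
C\eps\Sigma(\rho')+C_\eps(\rho'-\rho)^{-C}\bar e^2 .
\]

Let $v$ be a component of $V$, and now let $f$ denote the corresponding component of $V_t-\Delta V$. Test $(D_t-\Delta)Dv=Df$ with $s\zeta^2Dv$, and test $(D_t-\Delta)v=f$ with $\zeta^2(sv_t-v_s)$. In the second computation the two terms $\int\zeta^2v_tv_s$ cancel. We get
\begin{align*}
\int s\zeta^2|D^2v|^2-\frac12\int_S\zeta^2|Dv|^2&=-\int\zeta^2f\,(s\Delta v+v_s)+\mathcal E,\\
\int s\zeta^2v_t^2+\frac12\int_S\zeta^2(|D_yv|^2-v_s^2)&=\int\zeta^2f\,(sv_t-v_s)+\mathcal E.
\end{align*}
Here the terms with a derivative on $\zeta$ are at most $C(\rho'-\rho)^{-C}\int_{\op{spt}\zeta}(|DV|^2+s\,\sm|DV|)$, which is $\mathcal E$ by~\eqref{mSigma}.

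The integrals on the right are also $\mathcal E$. For the terms with a factor $s$, use $|f|\le C\eps\sm+Cr$. For $\int\zeta^2fv_s$, use~\eqref{null} with $\phi=\zeta^2v_s$, noting that $|\phi|\le C\eps$. Hence the first identity, and the sum of the two, read
\begin{align}
\int_S\zeta^2|Dv|^2&=2\int s\zeta^2|D^2v|^2+\mathcal E,\label{id1}\\
\int s\zeta^2(|D^2v|^2+v_t^2)&=\int_S\zeta^2v_s^2+\mathcal E.\label{id2}
\end{align}

\emph{Step 3: removing the translation.} Since $v_s$ is bounded, \eqref{id2} and absorption bound $\Sigma(\rho)$ for each $\rho<3/4$, uniformly in $\kappa$. By Fatou's lemma $\Sigma(\rho)$ is finite for $V$ itself. By dominated convergence and the continuity of $DV$ up to $S$, the relations~\eqref{mSigma}, \eqref{id1}, and~\eqref{id2} hold for $V$ when $\rho'\le2/3$.

\emph{Step 4: the boundary conditions.} For a Neumann component, the right side of~\eqref{id2} is $\mathcal E$, by~\eqref{Vbc} and~\eqref{id1}. For a Dirichlet component, Lemma~\ref{dirichlet} applied to $\zeta v$ shows that the left side of~\eqref{id2} is $\mathcal E$. Summing over components gives $\Sigma(\rho)=\mathcal E$.

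Fix $\eps$ so that absorption applies. Then $\Sigma(5/8)\le C\bar e^2$, and the same constant serves for all smaller $\eps$. Now~\eqref{sq} follows from~\eqref{mSigma} and~\eqref{id1}.

Finally, the translates satisfy $\int(Dv\cdot D\phi-v\phi_t)=\int f\phi-\int_Sv_s\phi$. Apply~\eqref{null}, let $\kappa\downarrow0$, and use~\eqref{Vbc} and~\eqref{sq}. This proves~\eqref{weakN}.
\end{proof}

\subsection{Decay of the excess}

\begin{lemma}\label{decay}
For each $\alpha\in(0,1)$ there are $\vartheta\in(0,1)$ and $r_0,\Lambda>0$ such that
\[
e(p_0,\vartheta r)\le\vartheta^\alpha e(p_0,r)+\Lambda r\qquad\text{for all }p_0\in S_{r_0},\ r\le r_0.
\]
\end{lemma}

\begin{proof}
Fix a small $\vartheta$, and suppose the inequality fails along sequences $p_i\to0$, $r_i\to0$, $\Lambda_i\to\infty$. Let $e_i=e(p_i,r_i)$, with minimizers $\ell_i$ and rescalings $V_i$. The preceding estimates hold with $\eps=\eps_i\to0$, so $e_i\to0$. Since $e(p_i,\vartheta r_i)\le C_\vartheta e_i$, we also have $r_i/e_i\to0$.

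By Lemma~\ref{interior}, a subsequence of $V_i/e_i$ converges in $C^1_{\rm loc}(Q_1^+)$ to a caloric function $V_\infty$. By~\eqref{sq} and the inequality $|w(s)-w(s')|^2\le|\log(s'/s)|\int s|w_s|^2\,ds$,
\[
\int_{Q_{1/4}^+\cap\{s<\kappa\}}\bigl(|V_i|^2+|DV_i|^2\bigr)\le C\kappa|\log\kappa|\,e_i^2 .
\]
So $V_i/e_i$ and $DV_i/e_i$ converge strongly in $L^2(Q_{1/4}^+)$. The Dirichlet components of $V_\infty$ vanish on $S$. By~\eqref{weakN}, its Neumann components weakly satisfy the homogeneous Neumann condition. Thus $V_\infty$ extends by reflection to a caloric function on $Q_{1/4}$ with $L^2$ norm at most $2$.

Let $\ell_\infty$ be the first order spatial Taylor polynomial of $V_\infty$ at the origin. Then
\[
\vartheta^{-1}|V_\infty-\ell_\infty|+|D(V_\infty-\ell_\infty)|\le C\vartheta\quad\text{in }Q_\vartheta^+ .
\]
Also $(I-\Pi)\ell_\infty=0$ on $S$ and $\Pi D_s\ell_\infty=0$. So $\ell_i+e_ir_i\ell_\infty((x-x_i)/r_i)$ satisfies the first admissibility condition exactly, and the second up to an error $O(\eps_ie_i)$. By the contraction principle, changing $\Pi Ae_n$ by $O(\eps_ie_i)$ makes it admissible. Hence $e(p_i,\vartheta r_i)\le(C\vartheta+o(1))e_i$. This is a contradiction if $C\vartheta<\vartheta^\alpha$.
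\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmP}]
Iterating Lemma~\ref{decay} gives $e(p_0,r)\le Cr^\alpha$. By~\eqref{int1}, $|D^2U|+|U_t|\le Cs^{\alpha-1}$ near the origin. Take $\alpha$ so close to $1$ that $U\in W^{2,1}_\gamma$ for some $\gamma>(n+2)(n+3)$. Then $J$ is parabolically H\"older continuous with an exponent $\beta>1-1/(n+3)$.

Let $w$ be a difference quotient of $U$ in $t$ or in some $y_i$. It solves a linear system whose principal coefficients are continuous and $C\eps$-close to those of the heat equation. The lower order coefficients and the right side are bounded by $C(1+|D^2U|)\in L^\gamma$. The boundary conditions have the form
\[
(I-\Pi)w=0,\qquad \Pi w_s=G^iD_iw+G^0w+G',
\]
where $G^i,G^0,G'$ are uniformly bounded in parabolic $C^\beta$ and $|G^i|\le C\eps$.

This is a small perturbation of uncoupled Dirichlet and Neumann problems. So the local $L^{n+3}$ estimate of~\cite{So} bounds $w$ in $W^{2,1}_{n+3}$ by $C(1+\|w\|_{L^{n+3}})$, the latter norm being taken on a larger half-cylinder. This bound is uniform in the increment. Hence $U_t$ and $D_yU$ lie in $W^{2,1}_{n+3}$, and so in parabolic $C^{1+\mu}$ with $\mu=1/(n+3)$. Finally~\eqref{sys} shows that $U_{ss}$ is parabolic $C^\mu$.
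\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmB} and~\ref{thmA}(i)]
By Theorem~\ref{thmP} the parametrizations $F_k$ are parabolic $C^{2+\mu}$ up to the boundary, so~\cite[Theorem 3.3]{K2} applies. A stationary junction is a static flow. It is therefore $C^{2,\mu}$ near a non-tangential point, and~\cite[Theorem 3.1]{K2} applies.
\end{proof}

\section{Regularity for minimal submanifolds}\label{s:min}

\subsection{H\"older continuity of the tangent planes}

\begin{proof}[Proof of Theorem~\ref{thmH}]
Fix $Z_0\in\Gamma$. For $Z\in\Gamma$ near $Z_0$, use normal coordinates at $Z$ to define
\[
e(Z,r)^2=\sum_k\min_{H_k}\ r^{-n}\int_{M_k\cap B_r}|T_XM_k-H_k|^2\,d\mathcal H^n(X),
\]
where each $H_k$ ranges over all $n$-planes. It suffices to prove
\[
e(Z,\vartheta r)\le\vartheta^\alpha e(Z,r)+\Lambda r
\]
for $Z$ near $Z_0$ and small $r$. For then $e(Z,r)\le Cr^\alpha$, and interior estimates give the theorem.

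Suppose this fails along a sequence with $Z\to Z_0$, $r\to0$, and $\Lambda\to\infty$. We omit the index and pass to subsequences freely. As before, $e=e(Z,r)\to0$ and $r=o(e)$. Dilate by $1/r$, so that the metric is Euclidean up to $O(r^2)$ in $C^1$. The minimizing planes $H_k$ are $o(1)$-close to $T_ZM_k$.

\emph{Step 1: choice of reference planes.} Write $\Gamma$ as the graph of $h$ over $T_Z\Gamma$. Fix a bump function $\zeta_0(y)$ of integral $1$ supported in $\{|y|<1/2\}$, and let $L$ be the graph of the linear map $\int\zeta_0Dh$. On $M_k$, the function $X\mapsto H_k^\perp X$ has gradient $O(e)$ in $L^2$. By the trace and Poincar\'e inequalities it is within $O(e)$ of a constant in $L^2$ on $\Gamma\cap\{|y|<1/2\}$. Integrating against $D\zeta_0$ shows that $H_k^\perp|_L=O(e)$.

So after changing each $H_k$ by $O(e)$ and rotating, we have $L=\R^{n-1}\times\{0\}$ and $H_k=L+\R\omega_k$. Here $\omega_k\perp L$ is a unit vector $o(1)$-close to $-\eta_k(Z)$. Define $\sP$ using these $\omega_k$, and put
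\[
a=\min_{|z|=1}|\sP z|,\qquad \mathbf b=\sum\theta_k\omega_k=o(1).
\]
We may assume that either $a/e\to\infty$ or $a=O(e)$. In the second case, a further change of size $O(e)$ makes every $\omega_k$ equal to $\pm\omega_1$. Then $\mathbf b=0$, because $\mathbf b$ is an integer multiple of $\omega_1$. In both cases,
\begin{equation}\label{lift}
\text{each $\xi$ in the range of $\sP$ equals $\sP z$ for some $z$ with } e|z|\le o(1)|\xi|.
\end{equation}

Represent the junction by~\eqref{graphs} with these $\omega_k$, after a translation in $z$ of size $o(1)$ which makes $\int\zeta_0h=0$. Regard $u_k$ as a function of $(y,s)\in B_{1/2}^+$, where $s=\sigma-\omega_k\cdot h(y)$. Then $u=(u_k)_k$ satisfies
\[
\|h\|_{C^1}+\|u\|_{C^1}=o(1),\qquad u=\sP h\text{ on }S,\qquad\|u\|_{W^{1,2}}=O(e).
\]
The gradient $\nabla$ in the variables $(y,\sigma)$ equals $(I+o(1))D$.

\emph{Step 2: the blow-up.} Let $\phi_k\in C_c^1(B_{1/2}^+\cup S;\R^{l+1})$ have a common trace $\phi$. The Euclidean integrand in~\eqref{firstvar}, including the area element, is $\omega_k\cdot D_s\phi_k+\nabla u_k\cdot\nabla\phi_k+O(|\nabla u_k|^2|\nabla\phi_k|)$. Hence
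\begin{equation}\label{fv}
\sum_k\theta_k\int\nabla u_k\cdot\nabla(P_k\phi_k)=\int_S\mathbf b\cdot\phi+O\bigl(e^2\max_k\|\phi_k\|_{C^1}\bigr).
\end{equation}
Taking $\phi_k=\zeta z$ for a cutoff $\zeta$ shows that $|\mathbf b\cdot z|=O(e)|\sP z|$ in the first case above. This is trivial in the second case. Thus $\mathbf b\cdot z=e\langle\beta,\sP z\rangle$ for some bounded $\beta$ in the range of $\sP$.

We may assume that $u/e\rightharpoonup v$ in $W^{1,2}$, that $\beta\to\beta_\infty$, and that the range of $\sP$ converges to a subspace $E_\infty$ of $(\R^{l+1})^q$. By~\eqref{fv}, $v$ is harmonic, and its trace lies in $E_\infty$. By~\eqref{fv} with $\phi_k=\zeta z$ and~\eqref{lift},
\[
\int D\langle v,\xi\rangle\cdot D\zeta=\int_S\zeta\langle\beta_\infty,\xi\rangle\qquad\text{for all }\xi\in E_\infty .
\]
So, in a basis adapted to $E_\infty$, each component of $v$ has either zero Dirichlet data or constant Neumann data. By reflection,
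\[
\sup_{B_{1/4}^+}|D^2v|\le C\min_A\|Dv-A\|_{L^2(B_{1/2}^+)}\le C.
\]
The last constant does not depend on the sequence, because the changes of $H_k$ in Step 1 only add constants to $Dv$.

\emph{Step 3: strong convergence.} The fields $\phi_k=\zeta\,(u_k+(\omega_k\cdot h)\omega_k)$ have common trace $\zeta h$ and $C^1$ norm $o(1)$. So~\eqref{fv} gives
\[
\int\langle\nabla u,\nabla(\zeta u)\rangle=e\int_S\zeta\langle\beta,u\rangle+o(e^2).
\]
The limit satisfies $\int\langle Dv,D(\zeta v)\rangle=\int_S\zeta\langle\beta_\infty,v\rangle$. Since $u/e\to v$ strongly in $L^2(B_{1/2}^+)$ and in $L^2(S)$, it follows that $Du/e\to Dv$ in $L^2(B_{1/4}^+)$.

Comparing with the graphs of the linear maps $e\,Dv_k(0)$ over $H_k$, we get $e(Z,\vartheta r)\le(C\vartheta+o(1))e$. This is a contradiction if $C\vartheta<\vartheta^\alpha$.
\end{proof}

\subsection{Setup at a tangential point}
For the rest of this section $Z$ is tangential. The sheets are then graphs of $\R^l$-valued functions $u_k$, $k\in\mathcal I_\pm$, over the two sides
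\[
\Omega_\pm=\{(y,\sigma):\pm(\sigma-\psi(y))>0\}
\]
of a $C^1$ hypersurface $\gamma\subset\R^n$. The functions $\psi,D\psi,u_k,Du_k$ vanish at $0$. By~\eqref{balance}, $\sum_{\mathcal I_+}\theta_k=\sum_{\mathcal I_-}\theta_k=:\Theta$.

\begin{proof}[Proof of Theorem~\ref{thmA}(iii)]
By part (i), it suffices to show that $Z$ cannot be tangential. If it is, two sheets lie over the same side, say $\Omega_+$, and we may assume that their difference $w$ is positive. By Theorem~\ref{thmH}, $w(re_n)\le Cr^{3/2}$. So there are $r_i\to0$ with $w(r_ie_n/2)\le2^{-5/4}w(r_ie_n)$.

The function $w$ solves a linear elliptic equation whose leading coefficients tend to $\delta^{ij}$ at $0$ and whose other coefficients are $O(d^{-1/2})$. By the Harnack inequality, $w(r_i\,\cdot)/w(r_ie_n)$ subconverges to a positive harmonic function $v$ on the open half-space with $v(e_n/2)\le2^{-5/4}v(e_n)$. But the Poisson representation shows that $v(te_n)/t$ is nonincreasing in $t$, a contradiction.
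\end{proof}

For $n=1$, three distinct geodesic germs are never all tangent to one line. It remains to treat $n=2$, which we assume from now on. Put
\[
\bar u^\pm=\Theta^{-1}\sum_{k\in\mathcal I_\pm}\theta_ku_k,\qquad w^\pm=(u_k-\bar u^\pm)_{k\in\mathcal I_\pm},
\]
and let $g_\pm$ be the metric induced on the graph of $\bar u^\pm$. Then $w^\pm=0$ on $\gamma$. Subtracting the minimal surface systems and using Theorem~\ref{thmH} gives, for every $\delta>0$,
\begin{equation}\label{weq}
|\Delta_{g_\pm}w^\pm|\le C_\delta\,d^{-\delta}\bigl(|w^\pm|+|Dw^\pm|\bigr).
\end{equation}

By~\eqref{balance}, the vectors $\sum_{\mathcal I_+}\theta_k\eta_k$ and $\sum_{\mathcal I_-}\theta_k\eta_k$ have the same length. Let $\vec T_k$ be the unit $2$-vector orienting the graph of $u_k$. For sheets on the same side, $|\eta_k-\eta_{k'}|=|\vec T_k-\vec T_{k'}|$. Therefore
\begin{equation}\label{TT}
\mathcal T_+=\mathcal T_-\text{ on }\gamma,\qquad\text{where }\mathcal T_\pm=\frac1{2\Theta}\sum_{k,k'\in\mathcal I_\pm}\theta_k\theta_{k'}|\vec T_k-\vec T_{k'}|^2 .
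\end{equation}
Here $\mathcal T_\pm$ is a smooth function of the point of $N$, of $D\bar u^\pm$, and of $Dw^\pm$. Its Taylor expansion in the last variable is
\begin{equation}\label{Texp}
\mathcal T_\pm=\sum_{k\in\mathcal I_\pm}\theta_k\,g_\pm^{ij}\,(0,D_iw^\pm_k)^\perp\cdot(0,D_jw^\pm_k)^\perp+O(|Dw^\pm|^3),
\end{equation}
where $\perp$ denotes the component normal to the graph of $\bar u^\pm$.

\subsection{The order of contact}
Fix $\alpha=1/2$. We say that a function has \emph{type $j$} if, near $0$, it is a sum of monomials of degree $j$ multiplied by $C^{0,\alpha}$ functions. This property is preserved by $C^{1,\alpha}$ changes of variables fixing $0$.

\begin{lemma}\label{contact}
The function $\psi$ is $C^{1,\alpha}$ near $0$. There are an integer $\nu\ge1$ and tuples $a^\pm$ with $|a^+|=|a^-|\ne0$ such that $Dw^\pm$ has type $\nu$ and
\[
w^\pm=a^\pm\op{Im}(y\pm i\sigma)^{\nu+1}+o(|(y,\sigma)|^{\nu+1}).
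\]
In particular, $Z$ is an isolated tangential point.
\end{lemma}

\begin{proof}
\emph{Step 1: conformal parameters.} The metrics $g_\pm$ are H\"older continuous with every exponent less than $1$. So they have $C^1$ isothermal coordinates, in which $\gamma$ is still $C^1$. Let $\zeta=\xi+i\upsilon$. Let $f_\pm(\zeta)$ be orientation-preserving $g_\pm$-conformal maps of the upper and lower half-discs onto neighborhoods of $0$ in $\Omega_\pm$, taking $0$ to $0$ and the diameter into $\gamma$.

We use the classical theory of conformal maps onto $C^1$ domains~\cite[Chapters 3 and 6]{Po}. Near $0$, for every $\delta>0$, the maps $f_\pm$ and their inverses are $C^{0,1-\delta}$, and $|Df_\pm|+|Df_\pm|^{-1}\le C_\delta|\upsilon|^{-\delta}$. The boundary correspondences are absolutely continuous in both directions, and their derivatives are a.e.\ the nontangential limits of $D_\xi f_\pm$.

\emph{Step 2: the similarity principle.} Let $W=w^\pm\circ f_\pm$, extended by odd reflection. By~\eqref{weq} and Step 1, for every $p<\infty$ we have $W\in W^{2,p}$ and $\Delta W=A^iD_iW+BW$, with matrices $A^i,B\in L^p$.

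Fix $p>4$. On a small disc this system has a matrix solution $Y\in W^{2,p}$ close to the identity. Then $\widetilde W=Y^{-1}W$ solves a system without a zeroth order term. So $|\bar\partial(\partial\widetilde W)|\le K|\partial\widetilde W|$ with $K\in L^p$. By the Carleman similarity principle~\cite[Theorem 2.2]{FHS}, near $0$ the vector $\partial\widetilde W$ is an invertible $W^{1,p}$ matrix times a holomorphic vector.

Thus either $W\equiv0$ near $0$, or $\partial\widetilde W=\zeta^{\nu_\pm}G$ with $G\in C^{0,\alpha}$ and $G(0)\ne0$. In the second case, integration along rays shows that $\widetilde W$ has type $\nu_\pm+1$. So $DW$ has type $\nu_\pm$. The leading term of $W$ is harmonic and odd in $\upsilon$, and hence is a nonzero vector times $\op{Im}\zeta^{\nu_\pm+1}$.

\emph{Step 3: the welding map.} The ratio of $\mathcal T_\pm$ to its quadratic part in~\eqref{Texp} is a Lipschitz function of its arguments, equal to $1$ when $Dw^\pm=0$. By Theorem~\ref{thmH} it is $C^{0,\alpha}$ as a function of $\xi$. So if $W\not\equiv0$, and $d\ell$ denotes arclength on $\Gamma$, then
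\[
f_\pm^*(\mathcal T_\pm^{1/2}d\ell)=H_\pm(\xi)\,|\xi|^{\nu_\pm}d\xi,\qquad H_\pm\in C^{0,\alpha},\quad H_\pm>0.
\]
By~\eqref{TT}, if one of $w^\pm$ vanishes near $0$ then so does the other. That would leave only two distinct germs, so neither vanishes.

The primitive of $H_\pm|\xi|^{\nu_\pm}$ is $|\varphi_\pm|^{\nu_\pm}\varphi_\pm$, where
\[
\varphi_\pm(\xi)=\xi\Bigl(\int_0^1H_\pm(t\xi)\,t^{\nu_\pm}dt\Bigr)^{1/(\nu_\pm+1)}.
\]
Since $(\nu_\pm+1)\varphi_\pm'=H_\pm\,(\xi/\varphi_\pm)^{\nu_\pm}$, each $\varphi_\pm$ is a $C^{1,\alpha}$ diffeomorphism near $0$. By~\eqref{TT}, the welding map $\phi=f_-^{-1}\circ f_+$ satisfies $|\varphi_-\circ\phi|^{\nu_-+1}=|\varphi_+|^{\nu_++1}$. Both $\phi$ and $\phi^{-1}$ are H\"older continuous with every exponent less than $1$. Hence $\nu_+=\nu_-=:\nu$, and $\phi=\varphi_-^{-1}\circ\varphi_+$ is a $C^{1,\alpha}$ diffeomorphism.

\emph{Step 4: regularity of $f_\pm$.} Put $f=f_+$ for $\upsilon\ge0$ and $f=f_-(\phi(\xi)+i\phi'(0)\upsilon)$ for $\upsilon\le0$. This map is continuous and $W^{1,2}$. Conformality gives $\bar\partial f=A\,Df$, where $A$ is $C^{0,\alpha}$ on each closed half-disc and vanishes at $0$.

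Applying $\partial$ gives a divergence form system close to the Laplace equation, whose coefficients are H\"older continuous on either side of a line. By Schauder theory for transmission problems, $f$ is $C^{1,\alpha}$ on each closed half-disc near $0$. Since $f_\pm^{-1}\in C^{0,1-\delta}$ for all $\delta$, we have $Df_\pm(0)\ne0$. Being conformal and preserving the oriented real axis, $Df_\pm(0)$ is a positive multiple of the identity.

So $f_\pm$ are $C^{1,\alpha}$ diffeomorphisms, and Step 2 gives the stated form of $w^\pm$. Finally, $\nu\ge1$ because $Dw^\pm(0)=0$, and $|a^+|=|a^-|$ by~\eqref{TT}.
\end{proof}

\subsection{Function spaces}
To use~\eqref{TT} as a boundary condition we must divide it by $y^{2\nu}$. We introduce spaces in which this loses no regularity.

For integers $j,K\ge0$, let $\cC_j^K$ be the space of functions $f$ on $B_1^+$ for which there is a polynomial $\pi$, with monomials only of degrees $j,\dots,j+K$, such that
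\[
\|f\|=\sum_{i\le K}\sup_{0<\delta<1}\delta^i\|f\|_{C^{i,\alpha}(B_{1-\delta}^+)}+|\pi|+\sup_{r\le1/4}r^{-j-K-\alpha}\|(f-\pi)(r\,\cdot)\|_{C^{K,\alpha}(B_1^+)}<\infty .
\]

Fix a radial cutoff $\chi$ equal to $1$ on $B_{1/4}$ and supported in $B_{1/2}$. Put $\Phi_\tau(y,s)=(y+\tau\chi,s)$, and fix a small $\rho>0$ depending only on $\chi$. Let $\cC_j^\omega$ consist of those $f\in\cC_j^0$ for which $\tau\mapsto f\circ\Phi_\tau$ extends from $(-\rho,\rho)$ to a bounded holomorphic map $\{|\tau|<\rho\}\to C^{0,\alpha}(B_1^+;\mathbb C)$. We add the supremum of this map to the norm.

For $K\in\{0,1,2,\dots,\omega\}$ put $\cV_j^K=\{v:v(0)=0,\ Dv\in\cC_j^K\}$. The spaces $\cC_j^K(S)$ and $\cV_j^K(S)$ on $S=(-1,1)$ are defined in the same way. All these are Banach spaces, and restriction to $S$ is bounded.

\begin{lemma}\label{spaces}
For each $K\in\{0,1,\dots,\omega\}$ the following hold, with bounds.
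\begin{enumerate}
\item[(a)] $\cC_i^K\cdot\cC_j^K\subset\cC_{i+j}^K$ and $\cV_j^K\subset\cC_{j+1}^K\subset\cC_j^K$. Composition with a smooth function (real-analytic if $K=\omega$) is a smooth map near $0$ in $\cC_0^K$.
\item[(b)] Division by $y^j$ maps $\cC_j^K(S)$ into $\cC_0^K(S)$, and $\cV_j^K(S)$ into $\cV_0^K(S)$.
\item[(c)] Consider $\Delta v=\op{div}F+f$ in $B_1^+$ with $F,f\in\cC_j^K$, and with either $v=g\in\cV_j^K(S)$ or $v_s=g\in\cC_j^K(S)$ on $S$. For $K=0$ there is a bounded linear solution operator with values in $\cV_j^0$. For every $K$, each solution $v\in\cV_j^0$ lies in $\cV_j^K$, with norm bounded by $\|v\|_{\cV_j^0}$ and the norms of the data.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the Leibniz and chain rules and integration along rays. Note that for $j=0$, the last two terms of the norm are controlled by the first.

For (b) with $K$ finite, $(f-\pi)/y^j$ is $O(r^{K+\alpha})$ in the scaled $C^{K,\alpha}$ norm on each dyadic interval $|y|\sim r$. It is therefore $C^{K,\alpha}$ near $0$.

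For $K=\omega$, let $f_\tau$ be the holomorphic family. Since $f_\tau(y)=f(y+\tau)$ for $|y|\le1/4$ and real $\tau$, the function $f$ extends to a bounded holomorphic function on the complex disc of radius $\rho$. So does $f/y^j$. The function $f_\tau/(y+\tau\chi)^j$ is bounded in $C^{0,\alpha}$ directly where $|y+\tau\chi|\ge\rho/4$, and by Cauchy's estimates where $|y+\tau\chi|\le\rho/2$. This proves the first claim of (b). The second follows from $(g/y^j)'=g'/y^j-jg/y^{j+1}$ and (a).

For (c) with $K$ finite, subtract a polynomial solution for the polynomial parts of the data; it can be chosen to vanish to order $j+1$. Since $j+K+\alpha$ is not an integer, the pointwise Schauder estimate at $0$ applies to what remains. It shows that the remainder is a harmonic polynomial satisfying the homogeneous boundary condition, plus a term which is $O(r^{j+K+1+\alpha})$ in the scaled $C^{K+1,\alpha}$ norm. Together with the local Schauder estimates, this proves the regularity claim. For existence, extend the data to $B_2^+$, solve by potentials, and subtract the terms of degree at most $j$ of that harmonic polynomial.

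Now let $K=\omega$. For real $\tau$, the function $v\circ\Phi_\tau$ solves a divergence form problem with the same kind of boundary condition. The coefficients are $I+O(\tau)$. The coefficients and data are holomorphic in $\tau$, and are independent of $\tau$ outside $B_{1/2}$. So $v\circ\Phi_\tau-v$ solves a problem with data supported in $B_{1/2}$ and with zero values on the semicircle. If $\rho$ is small, a Neumann series solves this problem uniquely in $C^{1,\alpha}$ for all complex $|\tau|<\rho$. This is the required extension.
\end{proof}

\subsection{The fixed point argument}

\begin{proof}[Proof of Theorem~\ref{thmA}(ii)]
\emph{Step 1: the unknowns.} Choose a harmonic function $\Psi$ on a small half-disc, $C^{1,\alpha}$ up to $S$, with $\Psi=\psi$ on $S$ and $D\Psi(0)=0$. Pull $\bar u^\pm$ and $w^\pm$ back by $(y,s)\mapsto(y,\pm s+\Psi)$ to functions $U^\pm$ and $W^\pm$. For small $\epsilon>0$, replace $\Psi,U^\pm,W^\pm$ by
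\[
\epsilon^{-1}\Psi(\epsilon\,\cdot),\qquad \epsilon^{-1}U^\pm(\epsilon\,\cdot),\qquad \epsilon^{-\nu-1}W^\pm(\epsilon\,\cdot).
\]
The rescaled sheets are then given by $u_k=U^\pm+\epsilon^\nu W_k^\pm$. Put
\[
W_0^\pm=a^\pm\op{Im}(y+is)^{\nu+1},\qquad Y^\pm=W^\pm-W_0^\pm\mp\Psi D_sW_0^\pm,
\]
and let $Y=(Y^+,Y^-)$ and $\mathbf a=(a^+,-a^-)$. Our unknown is $\Xi=(\Psi,U^+,U^-,Y)$, in the space $\cX^K=\cV_0^K\times\cV_0^K\times\cV_0^K\times\cV_\nu^K$. By Lemma~\ref{contact}, the given junction defines an element $\Xi_\epsilon\in\cX^0$, which tends to $0$ as $\epsilon\to0$.

\emph{Step 2: the system.} We claim that $\Xi_\epsilon$ solves
\begin{equation}\label{fix}
\begin{gathered}
\Delta\Psi=0,\qquad\Delta U^\pm=\op{div}\cN_1^\pm+\cN_2^\pm,\qquad\Delta Y=\op{div}\cN_3+\cN_4\qquad\text{in }B_1^+,\\
U^+=U^-,\qquad D_s(U^++U^-)=\cN_5\qquad\text{on }S,\\
Y=-(\nu+1)y^\nu\Psi\,\mathbf a,\qquad\langle\mathbf a,D_sY\rangle=\cN_6\qquad\text{on }S.
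\end{gathered}
\end{equation}
Here $\cN=\cN(\epsilon,\Xi)$ is a smooth map near $0$ in $\R\times\cX^K$, for each finite $K$, and also for $K=\omega$ if $N$ is real-analytic. The terms $\cN_1,\cN_2,\cN_5$ take values in the spaces $\cC_0^K$, the other terms take values in the spaces $\cC_\nu^K$, and
\begin{equation}\label{small}
\cN(0,0)=0,\qquad D_\Xi\cN(0,0)=0.
\end{equation}

To prove the claim, call a smooth (real-analytic) function of
\[
(\epsilon,\ \epsilon x,\ \epsilon\Psi,\ \epsilon U^\pm,\ \epsilon^{\nu+1}W^\pm,\ D\Psi,\ DU^\pm,\ \epsilon^\nu DW^\pm)
\]
a \emph{coefficient}. By Lemma~\ref{spaces}(a), coefficients define smooth maps into $\cC_0^K$.

The minimal surface system for the $k$th sheet is $\op{div}\mathbf A_\pm=\epsilon\mathbf B_\pm$, where $\mathbf A_\pm$ and $\mathbf B_\pm$ are functions of $(\epsilon x,\epsilon\Psi,\epsilon u_k,D\Psi,Du_k)$. At $\epsilon=0$,
\[
\mathbf A_\pm=\mathsf a_\pm Du_k+O(|Du_k|^3),\qquad
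\mathsf a_\pm=\begin{pmatrix}1\pm\Psi_s&\mp\Psi_y\\ \mp\Psi_y&(1+\Psi_y^2)/(1\pm\Psi_s)\end{pmatrix}.
\]
The weighted average over $\mathcal I_\pm$ gives the equation for $U^\pm$.

Subtracting the average and dividing by $\epsilon^\nu$ gives $\op{div}\mathbf A'_\pm=\epsilon\mathbf B'_\pm$. Here $\mathbf A'_\pm$ and $\mathbf B'_\pm$ are sums of coefficients times components of $W^\pm$ and $DW^\pm$, so they define smooth maps into $\cC_\nu^K$. At $\epsilon=0$,
\begin{align*}
\mathbf A'_\pm&=\bigl(\mathsf a_\pm+O(|DU^\pm|^2)\bigr)DW^\pm\\
&=DY^\pm+DW_0^\pm\pm(D_s,-D_y)(\Psi D_yW_0^\pm)+O(\|\Xi\|^2).
\end{align*}
The second and third terms on the last line are divergence free. This gives the equation for $Y$.

The two Dirichlet conditions in~\eqref{fix} say that the sheets agree on $S$. The last $l$ components of~\eqref{balance} give the condition on $D_s(U^++U^-)$.

Finally, as $W^\pm=0$ on $S$, dividing~\eqref{TT} by $(\epsilon y)^{2\nu}$ gives
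\[
\mathsf Q_+[y^{-\nu}D_sW^+]=\mathsf Q_-[y^{-\nu}D_sW^-],
\]
where $\mathsf Q_\pm$ are quadratic forms whose entries are coefficients. Both sides are smooth maps into $\cC_0^K(S)$, by Lemma~\ref{spaces}(b). At $\epsilon=0$, \eqref{Texp} gives
\[
\mathsf Q_\pm[\xi]=\frac{1+\Psi_y^2}{(1\pm\Psi_s)^2}\,|\xi|^2+O(|DU^\pm|^2|\xi|^2).
\]
On $S$ we have $D_sW^\pm=(1\pm\Psi_s)(\nu+1)y^\nu a^\pm+D_sY^\pm$. Since $|a^+|=|a^-|$, the difference of the two sides at $\epsilon=0$ is therefore $2(\nu+1)y^{-\nu}\langle\mathbf a,D_sY\rangle+O(\|\Xi\|^2)$. Multiplying by $y^\nu$ gives the last condition in~\eqref{fix}, and the claim follows.

\emph{Step 3: the linear problem.} With $\cN$ regarded as given data, \eqref{fix} decouples. The function $U^+-U^-$ and the components of $Y$ orthogonal to $\mathbf a$ solve Dirichlet problems. The functions $U^++U^-$ and $\langle\mathbf a,Y\rangle$ solve Neumann problems. Then $\Psi$ solves the Dirichlet problem with boundary values
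\[
-\frac{\langle\mathbf a,Y\rangle}{(\nu+1)|\mathbf a|^2y^\nu}.
\]
By Lemma~\ref{spaces}(b) and (c), there is a single linear solution operator $\mathcal G$ which is bounded into $\cX^K$ for every $K$. By the same lemma, every solution $\Xi^0\in\cX^0$ of the homogeneous problem satisfies $\|\Xi^0\|_{\cX^K}\le C_K\|\Xi^0\|_{\cX^0}$.

\emph{Step 4: conclusion.} Let $\Xi^0_\epsilon=\Xi_\epsilon-\mathcal G\cN(\epsilon,\Xi_\epsilon)$. It solves the homogeneous problem and tends to $0$ in $\cX^0$. So it tends to $0$ in each $\cX^K$.

Fix $K$. By~\eqref{small}, for small $\epsilon$ the map $\Xi\mapsto\Xi_\epsilon^0+\mathcal G\cN(\epsilon,\Xi)$ is a contraction of a fixed closed ball about $0$ in $\cX^0$, and its fixed point is $\Xi_\epsilon$. It is also a contraction of a closed ball about $0$ in $\cX^K$ which is contained in the first ball. The two fixed points coincide, so $\Xi_\epsilon\in\cX^K$.

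Thus for every finite $K$ the junction is $C^{K+1,\alpha}$ in some neighborhood of $Z$. By Lemma~\ref{contact} and Theorem~\ref{thmA}(i) it is smooth in a punctured neighborhood of $Z$. So it is smooth near $Z$.

If $N$ is real-analytic, take $K=\omega$. Then $\Psi|_S$ and $U^+|_S$ are real-analytic near $0$, and hence so is $\Gamma$. Each $u_k$ is now a smooth solution of a real-analytic elliptic system with real-analytic Dirichlet data. It is real-analytic up to the boundary by~\cite[Theorem 6.8.2]{Mo}.
\end{proof}

\section{Examples}\label{s:ex}

The three examples below prove Theorem C. In each, two solutions are cut along a hypersurface $\Gamma$ contained in both. This produces four sheets whose conormals cancel in pairs. Products with Euclidean spaces give examples in higher dimensions.

\subsection{Tangential points for $n\ge3$}
Let $\mu=j/k$, with integers $1\le j<k$. By the Cauchy--Kowalevsky theorem, the minimal surface equation has a real-analytic solution $u$ near $0\in\R^3$ with
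\[
u=-x_2^{3k+j},\qquad D_3u=\varrho^2:=x_1^2+x_2^{2k}\qquad\text{on }\{x_3=0\}.
\]
On this plane the equation reads $(1+u_2^2)u_{33}=2u_2u_3u_{23}-(1+u_3^2)u_{22}$, where subscripts denote derivatives. So $u_{33}$ is divisible by $x_2^k$ there. Thus
\[
u=-x_2^{3k+j}+\varrho^2x_3+x_2^kx_3^2\,c_1(x_1,x_2)+x_3^3\,c_2(x),
\]
with $c_1$ and $c_2$ real-analytic.

Put $x_3=x_2^j\varrho H$ and $b=x_2^k/\varrho\in[-1,1]$. Then $u=0$ provided
\[
H-b^3+x_2^j\,b\,c_1H^2+x_2^{2j}c_2(x_1,x_2,x_2^j\varrho H)H^3=0.
\]
Treat $x_1,x_2,\varrho,b$ as independent variables. The implicit function theorem gives a solution $H=b^3+O(x_2)$ which is real-analytic near $\{0\}\times[-1,1]$. So $u$ vanishes on the graph of
\[
\psi(x_1,x_2)=x_2^jK(x_1,x_2^k,x_2),\qquad K(x_1,v,x_2)=\varrho\,H(x_1,x_2,\varrho,v/\varrho),\quad\varrho=|(x_1,v)|.
\]

Derivatives of $K$ of order $i$ are $O(\varrho^{1-i})$, and $|x_2|^j\le\varrho^\mu$ when $v=x_2^k$. Hence $|D\psi|\le C\varrho^\mu$ and $|D^2\psi|\le C\varrho^{\mu-1}$. As $\varrho$ is a Lipschitz function of $(x_1,x_2)$, it follows that $\psi\in C^{1,\mu}$.

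On the other hand, $D_1\psi=x_2^j\bigl(-2x_1x_2^{3k}\varrho^{-4}+o(1)\bigr)$. So
\[
D_1\psi(t^k,t)-D_1\psi(0,t)=\bigl(-\tfrac12+o(1)\bigr)t^j\qquad\text{as }t\downarrow0.
\]
The two points are a distance $t^k$ apart, so $\psi\notin C^{1,\mu'}$ for any $\mu'>\mu$.

Cut the graph of $u$ and the hyperplane $\R^3\times\{0\}$ along $\Gamma=\op{graph}\psi\times\{0\}$. This gives the required stationary junction in $\R^4$, with four distinct $C^{1,\mu}$ sheets.

\subsection{Tangential points of flows}
Let $u(x,t)$ be the real-analytic solution of $u_{xx}=(1+u_x^2)u_t$ with $u=0$ and $u_x=t$ on $\{x=0\}$. It is odd in $x$, so $u=x\,v(x^2,t)$, where $v(0,t)=t$ and $D_1v(0,0)=1/6$. Thus $u(h(t),t)=0$ for a continuous function $h$ with
\[
h(t)=\sqrt{-6t+O(t^2)}\quad\text{for }t<0,\qquad h(t)=0\quad\text{for }t\ge0.
\]
Cut the graph of $u(\cdot,t)$ and the $x$-axis at $(h(t),0)$. This is a $C^1$ junction flow, and $\Gamma_t$ is not differentiable at $t=0$.

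\subsection{Lipschitz sheets}
The Lawson--Osserman cone~\cite{LO} is a nonflat minimal cone $M\subset\R^4\times\R^3$. It is the graph of a Lipschitz function $u$ which is smooth away from $0$ and satisfies $|u|^2=\frac54|x|^2$. For small $c\in\R^3$, the hyperplane $\{x_1+c\cdot z=0\}$ cuts $M$ into two Lipschitz submanifolds-with-boundary. Together with their mirror images in the hyperplane, they form a stationary union of four sheets with a common Lipschitz boundary $\Gamma$. The sheets are smooth except at $0$, where they are not $C^1$.

A point of $\Gamma\setminus\{0\}$ is tangential only if $(e_1,c)$ is tangent to $M$ there, that is, only if $D_1u=c$. In that case $0=x_1+u\cdot D_1u=\frac94x_1$. So $c$ lies in the image of the $2$-sphere $\{|x|=1,\ x_1=0\}$ under $D_1u$, which is a null set in $\R^3$. For almost every small $c$ there are therefore no tangential points.

\begin{thebibliography}{DHM}
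\bibitem[An]{An} S.~Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).
\bibitem[DH]{DH} M.~Dindo\v s and S.~Hwang, \emph{The Dirichlet boundary problem for second order parabolic operators satisfying Carleson condition}, arXiv:1402.0036.
\bibitem[DHM]{DHM} M.~Dindo\v s, S.~Hwang, and M.~Mitrea, \emph{The $L^p$ Dirichlet boundary problem for second order elliptic systems with rough coefficients}, arXiv:1708.02289.
\bibitem[DPR]{DPR} M.~Dindo\v s, J.~Pipher, and D.~Rule, \emph{The boundary value problems for second order elliptic operators satisfying a Carleson condition}, arXiv:1301.0426.
\bibitem[EPS]{EPS} J.~Escher, J.~Pr\"uss, and G.~Simonett, \emph{A new approach to the regularity of solutions for parabolic equations}, in Evolution Equations, Dekker, 2003.
\bibitem[FHS]{FHS} A.~Floer, H.~Hofer, and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995).
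\bibitem[KNS]{KNS} D.~Kinderlehrer, L.~Nirenberg, and J.~Spruck, \emph{Regularity in elliptic free boundary problems I}, J. Analyse Math. 34 (1978).
\bibitem[K1]{K1} B.~Krummel, \emph{Regularity of minimal hypersurfaces with a common free boundary}, arXiv:1309.6245.
\bibitem[K2]{K2} B.~Krummel, \emph{Regularity of minimal submanifolds and mean curvature flows with a common free boundary}, arXiv:1609.08036.
\bibitem[LO]{LO} H.~B. Lawson and R.~Osserman, \emph{Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system}, Acta Math. 139 (1977).
\bibitem[MY]{MY} C.~Mese and S.~Yamada, \emph{Local uniformization and free boundary regularity of minimal singular surfaces}, arXiv:0806.0278.
\bibitem[Mo]{Mo} C.~B. Morrey, \emph{Multiple Integrals in the Calculus of Variations}, Springer, 1966.
\bibitem[Po]{Po} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
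\bibitem[SW]{SW} F.~Schulze and B.~White, \emph{A local regularity theorem for mean curvature flow with triple edges}, J. Reine Angew. Math. 758 (2020).
\bibitem[Si]{Si} L.~Simon, \emph{Cylindrical tangent cones and the singular set of minimal submanifolds}, J. Differential Geom. 38 (1993).
\bibitem[So]{So} V.~A. Solonnikov, \emph{On boundary value problems for linear parabolic systems of differential equations of general form}, Proc. Steklov Inst. Math. 83 (1965).
\bibitem[ST]{ST} S.~Stuvard and Y.~Tonegawa, \emph{The epsilon-regularity theorem for Brakke flows near triple junctions}, arXiv:2510.02969.
\bibitem[To]{To} Y.~Tonegawa, \emph{A second derivative H\"older estimate for weak mean curvature flow}, Adv. Calc. Var. 7 (2014).
\bibitem[TW]{TW} Y.~Tonegawa and N.~Wickramasekera, \emph{The blow up method for Brakke flows: networks near triple junctions}, arXiv:1504.01212.
\bibitem[Wi]{Wi} N.~Wickramasekera, \emph{A general regularity theory for stable codimension 1 integral varifolds}, Ann. of Math. 179 (2014).
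\end{thebibliography}

\end{document}
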